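\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}^+}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[Comparing the Roller and B(X) boundaries directly]{An elementary comparison of the Roller and B(X) boundaries of CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Nevo--Sageev boundary $B(X)$ of a CAT(0) cube complex $X$ is the closure of the non-terminating ultrafilters in the Roller boundary $\partial X$. For essential, locally finite, cocompact complexes, Levcovitz characterized the equality $\partial X=B(X)$ in terms of caged hyperplanes, of open sets and, when $X$ has straight links, of tight cages. We give a short proof of this theorem from basic properties of halfspaces and the Baire category theorem. It uses neither rank rigidity nor a sector lemma, and it does not treat Euclidean or reducible complexes separately. When $X$ has straight links, it also shows that cocompactness is unnecessary.
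\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of a CAT(0) cube complex $X$ can be read from the way its halfspaces are nested \cite{Sag}. In particular, the consistent choices of one side of each hyperplane form a compact space $\U$, due to Roller \cite{Rol}. The vertices of $X$ are dense in $\U$, and the remaining points form the Roller boundary $\partial X$.

In their work on Poisson boundaries of cubulated groups, Nevo--Sageev \cite{NS} introduced a closed subset $B(X)\subset\partial X$, the closure of the ultrafilters which have no minimal halfspace. This subset can be proper. For the square tiling of the plane, $B(X)$ has four points while $\partial X$ is infinite. Levcovitz \cite[Theorem 7.2]{Lev} determined when the two boundaries agree. His criteria involve \emph{cages}, which are sets of halfspaces that contain a common vertex and are dual to edges at that vertex. The purpose of this article is to give a simpler proof of his theorem, in the following form.

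\begin{introtheorem}[Theorem \ref{thm_main}]\label{intro_main}
Let $X$ be an essential, locally finite CAT(0) cube complex which is cocompact or has straight links. Then these conditions are equivalent:
\begin{enumerate}
\item $\partial X=B(X)$.
\item $X$ has caged hyperplanes.
\item Each open subset of $\U$ that meets $\partial X$ contains a hyperplane.
\end{enumerate}
When $X$ has straight links, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item There is no tight cage in $X$.
\end{enumerate}
\end{introtheorem}

The cocompact case is exactly the theorem of \cite{Lev}, and the proof given there is the only earlier one known to us. That proof separates reducible, Euclidean, and irreducible non-Euclidean complexes, and invokes the rank rigidity theorem of Caprace--Sageev \cite{CS} for the Euclidean ones. It takes from \cite{NS} the existence of a non-terminating ultrafilter in each halfspace, and of a hyperplane in each neighborhood of a point of $B(X)$ in the irreducible non-Euclidean case. These results rest in turn on \cite{CS}. Condition (4) further requires a lemma that sectors contain hyperplanes \cite[Lemma 4.7]{Lev}, proved using \cite{NS} and \cite{HS}. Related sector lemmas appear in work of Beyrer--Fioravanti \cite[Section 2]{BF} and Hagen \cite[Proposition 1]{Hag}, under additional hypotheses. Hagen's proof also uses rank rigidity.

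None of these results is used here. The main point is that, in proving (1)$\Rightarrow$(3), the hypothesis can do the work otherwise done by a group action. Suppose finitely many halfspaces, all missing a base vertex, define a neighborhood of a non-terminating ultrafilter, and let $k$ be one of them. Some infinite fiber of the nearest point projection to the complement of $k$ meets this neighborhood. By (1), the closure of that fiber contains a non-terminating ultrafilter. Its halfspaces let us shrink all the other given halfspaces into $k$, after which $k$ can be discarded. Repeating this leaves a single halfspace. Cocompactness is needed only to know that a sufficiently large fiber is infinite.

In the other direction, if (1) fails then the Baire category theorem gives a cage whose points at infinity all share a minimal halfspace. This cage violates (2). When $X$ has straight links, one extremal choice of a vertex inside it produces a tight cage.

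The article is organized as follows. Section \ref{sec_background} lists the standard facts we use. Section \ref{sec_caged} proves the implications among (1), (2) and (3). Sections \ref{sec_straight} and \ref{sec_tight} treat straight links and tight cages. Section \ref{sec_char} assembles Theorem \ref{intro_main} and deduces Levcovitz's criterion on vertex links, now without cocompactness.

\section{Background}\label{sec_background}

Throughout, $X$ is a locally finite CAT(0) cube complex. Facts (F1)--(F4) below are standard; see \cite{Sag}, \cite{Rol} and \cite[Section 2]{NS}.

\subsection{CAT(0) cube complexes}

We identify $X$ with its vertex set, and $d$ is the path metric of the $1$--skeleton. A hyperplane $\hat h$ partitions $X$ into two \emph{halfspaces}, $h$ and $h^*$. Two hyperplanes \emph{cross} if they are distinct and intersect. As in \cite{Lev}, a set \emph{contains the hyperplane} $\hat h$ if it contains both endpoints of every edge dual to $\hat h$. For example, if $h\subsetneq k$ are halfspaces, then $k$ contains $\hat h$.

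The complex is \emph{cocompact} if its automorphism group acts cocompactly. It is \emph{essential} if every halfspace $h$ has vertices arbitrarily far from $\hat h$. In that case every halfspace is infinite.

The \emph{positive carrier} $\C(h)$ is the set of vertices of $h$ with a neighbor in $h^*$. For a vertex $v$ and a finite set $K$ of halfspaces, put
\[
M(v)=\{h \mid v\in\C(h)\},\qquad P_K=\bigcap_{k\in K}k,\qquad \hat K=\{\hat k\mid k\in K\},
\]
with $P_\emptyset=X$. The set $M(v)$ is finite, having one element for each edge at $v$. For $m\in M(v)$, let $v^m$ be the neighbor of $v$ across $\hat m$. No other hyperplane separates $v$ from $v^m$, so
\begin{equation}\label{eq_step}
v\in P_K \text{ and } m\in M(v)\setminus K \quad\Longrightarrow\quad v^m\in P_K. \tag{$*$}
\end{equation}

\begin{itemize}
\item[(F1)] The distance between two vertices is the number of hyperplanes separating them. Halfspaces are convex, and hence so is each $P_K$.
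\item[(F2)] The elements of $M(v)$ are exactly the minimal halfspaces containing $v$. Every halfspace containing $v$ contains one of them.
\item[(F3)] Let $k,m\in M(v)$ be distinct. If $\hat k$ and $\hat m$ cross, then the corresponding edges at $v$ span a square, and $v^m\in\C(k)$. Otherwise $k^*\subsetneq m$, and $v^m\notin\C(k)$.
\end{itemize}

\subsection{The Roller and B(X) boundaries}

An \emph{ultrafilter} is a set $\alpha$ of halfspaces that contains exactly one side of each hyperplane and is closed under passing to larger halfspaces. Let $\U$ be the set of ultrafilters. The sets $\U_K=\{\alpha\in\U\mid K\subset\alpha\}$, with $K$ finite, form a basis of clopen sets for its topology. A vertex is identified with the ultrafilter of all halfspaces containing it, so that $P_K=\U_K\cap X$.

The \emph{Roller boundary} is $\partial X=\U\setminus X$. When $X$ is finite-dimensional, in particular when it is cocompact, this is the set of ultrafilters that fail the descending chain condition, which is the definition in \cite{Lev}.

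\begin{itemize}
\item[(F4)] The space $\U$ is compact and Hausdorff, and $X$ is a dense set of isolated points. Consequently $\partial X$ is compact, $P_K$ is non-empty whenever $\U_K$ is, and $P_K$ is infinite if and only if $\U_K$ meets $\partial X$.
\end{itemize}

An ultrafilter in $\partial X$ is \emph{non-terminating} if it has no minimal element. The closure of the set of non-terminating ultrafilters is $B(X)$.

\begin{lemma}\label{lem_shrink}
Let $\alpha$ be non-terminating, let $h\in\alpha$ and let $v$ be a vertex. Then some $l\in\alpha$ satisfies $l\subset h$ and $v\notin l$.
\end{lemma}
\begin{proof}
Infinitely many halfspaces of $\alpha$ lie in $h$. Those containing $v$ separate $v$ from a fixed vertex of $h^*$, so there are only finitely many of them.
\end{proof}

\section{Caged hyperplanes}\label{sec_caged}

The following notions come from \cite[Section 3]{Lev}.

\begin{definition}[Cages and caged hyperplanes]
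A set $K$ of halfspaces is a \emph{cage} if the positive carriers of its elements have a common vertex $v$. Equivalently $K\subset M(v)$, and we then call $K$ a cage \emph{at $v$}. The complex $X$ has \emph{caged hyperplanes} if $P_K$ contains a hyperplane whenever $K$ is a cage contained in an ultrafilter of $\partial X$.
\end{definition}

We first show that cages give neighborhood bases. This is \cite[Lemma 3.4]{Lev}, with a different proof.

\begin{lemma}\label{lem_basis}
Let $H$ be a finite subset of an ultrafilter $\alpha$. There is a cage $K\subset\alpha$ such that every element of $H$ contains an element of $K$. In particular $\U_K\subset\U_H$.
\end{lemma}
\begin{proof}
Choose a non-empty finite set $A$ of vertices meeting both $h$ and $h^*$ for each $h\in H$, and fix $a\in A$. Let $H'$ consist of the halfspaces of $\alpha$ whose hyperplanes separate two vertices of $A$. This set is finite and contains $H$. Let $v$ be a vertex of $P_{H'}$ nearest to $a$, and put $K=M(v)\cap H'$.

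Given $h\in H$, choose $k\in M(v)$ with $k\subset h$, and suppose $k\notin H'$. By \eqref{eq_step} we have $v^k\in P_{H'}$, so $v^k$ is no nearer to $a$ than $v$ is. Thus $a\in k$. Since $k^*\supset h^*$ also meets $A$, it follows that $k^*\in H'$. This is impossible, as $v\in P_{H'}$. Hence $k\in K$.
\end{proof}

Next we describe what happens when the two boundaries differ. The closed sets in the proof are those used in \cite[Section 3]{NS} to show that the non-terminating ultrafilters form a $G_\delta$ subset of $B(X)$.

\begin{lemma}\label{lem_baire}
If $\partial X\neq B(X)$, then there are a cage $K$ and a halfspace $t_0\in K$ such that $P_K$ is infinite, while $h\cap P_K$ is finite for every halfspace $h\subsetneq t_0$.
\end{lemma}
\begin{proof}
For a halfspace $t$, the boundary points in which $t$ is minimal form the closed set
\[
Z_t=(\partial X\cap\U_{\{t\}})\setminus\bigcup_{h\subsetneq t}\U_{\{h\}}.
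\]
These countably many sets cover the non-empty open subset $\partial X\setminus B(X)$ of the compact Hausdorff space $\partial X$. By the Baire category theorem, some $Z_{t_0}$ has an interior point $\alpha$ in $\partial X$. Choose a finite set $H\subset\alpha$ with $t_0\in H$ and $\U_H\cap\partial X\subset Z_{t_0}$, and let $K\subset\alpha$ be the cage given by Lemma \ref{lem_basis}. As $t_0$ is minimal in $\alpha$, it belongs to $K$. Now $\U_K$ meets $\partial X$, whereas $\U_{K\cup\{h\}}$ misses $\partial X$ for each $h\subsetneq t_0$. The claim follows from (F4).
\end{proof}

\begin{proposition}\label{prop_caged}
If $X$ is essential and has caged hyperplanes, then $\partial X=B(X)$.
\end{proposition}
\begin{proof}
Otherwise take $K$ and $t_0$ from Lemma \ref{lem_baire}, with $K$ a cage at $v$. By (F4) and the hypothesis, $P_K$ contains a hyperplane $\hat h$. Orient it so that $v\in h^*$. For $k\in K$, the connected set $k^*$ contains no edge dual to $\hat h$, so it lies on one side of $\hat h$. That side is $h^*$, because $\hat k\neq\hat h$ and hence $v^k\in h^*$. Thus $h\subset k$, and the inclusion is proper since $v\in k\setminus h$. It follows that $h\subsetneq t_0$ and that $h=h\cap P_K$ is finite. This contradicts essentiality.
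\end{proof}

The converse needs one finiteness property.

\begin{definition}[Uniformly bounded finite cages]\label{def_bounded}
We say $X$ has \emph{uniformly bounded finite cages} if there is an integer $D\geq1$ such that, for every cage $K$, either $|P_K|\leq D$ or $P_K$ is infinite.
\end{definition}

\begin{lemma}\label{lem_cocompact}
If $X$ is cocompact, then it has uniformly bounded finite cages.
\end{lemma}
\begin{proof}
There are finitely many orbits of vertices and finitely many cages at each vertex. So $|P_K|$ takes finitely many values as $K$ ranges over all cages.
\end{proof}

The cage in the next lemma cuts out a fiber of the nearest point projection to $k^*$. The lemma is a form of the usual gate property of this projection.

\begin{lemma}\label{lem_fiber}
Let $x$ be a vertex of a halfspace $k$, let $v$ be a vertex of $k^*$ nearest to $x$, and let $L=M(v)\setminus\{k^*\}$. Then $x\in P_L$. Moreover, if $\gamma\in\U_L$, then every $l\in\gamma$ with $v\notin l$ satisfies $l\subset k$.
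\end{lemma}
\begin{proof}
For $m\in L$ we have $v^m\in k^*$ by \eqref{eq_step}. So $v^m$ is no nearer to $x$ than $v$ is, and $x\in m$. For the second claim, use (F2) to choose $m\in M(v)$ with $m\subset l^*$. Then $m\notin\gamma$, so $m\notin L$. Hence $m=k^*$ and $l\subset k$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop_open}
Suppose $X$ has uniformly bounded finite cages and $\partial X=B(X)$. Then every open set $U\subset\U$ that meets $\partial X$ contains a hyperplane.
\end{proposition}
\begin{proof}
Fix a vertex $o$. Call a non-empty finite set $K$ of halfspaces \emph{admissible} if $P_K\subset U$, no element of $K$ contains $o$, and $K$ is contained in a non-terminating ultrafilter. Admissible sets exist. Indeed, $U$ contains a basic neighborhood $\U_H$ of a non-terminating ultrafilter, with $H\neq\emptyset$, and Lemma \ref{lem_shrink} lets us shrink each element of $H$ to miss $o$.

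Let $K$ be admissible of least cardinality, let $\alpha\supset K$ be non-terminating, and fix $k\in K$. If $K=\{k\}$, choose $h\in\alpha$ with $h\subsetneq k$. Then $k$, and hence $U$, contains $\hat h$. It remains to rule out $|K|\geq2$.

Let $D$ be as in Definition \ref{def_bounded}. Choose a chain $k\supsetneq h_1\supsetneq\dots\supsetneq h_D$ in $\alpha$ and, by (F4), a vertex $x\in P_K\cap h_D$. Define $v$ and $L$ as in Lemma \ref{lem_fiber}. The convex set $P_L$ contains $v$ and $x$, and $d(v,x)>D$. So $P_L$ has more than $D$ vertices and is therefore infinite. By (F4) the open set $\U_L$ meets $\partial X=B(X)$, and so it contains a non-terminating ultrafilter $\beta$.

Let $j\in K\setminus\{k\}$. We apply Lemma \ref{lem_fiber} three times.
\begin{itemize}
\item We have $v\in j$. Otherwise the lemma, with $\gamma=x$, gives $j\subset k$, and then $K\setminus\{k\}$ is admissible.
\item We have $j\in\beta$. Otherwise $j^*\in\beta$ and $v\notin j^*$, so the lemma gives $j^*\subset k$. But $o\in j^*$ and $o\notin k$.
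\item By Lemma \ref{lem_shrink}, there is $l_j\in\beta$ with $l_j\subset j$ and $v\notin l_j$. Lemma \ref{lem_fiber} then gives $l_j\subset j\cap k$.
\end{itemize}
The set $K'=\{l_j\mid j\in K\setminus\{k\}\}$ is non-empty and contained in $\beta$, its elements miss $o$, and $P_{K'}\subset P_K\subset U$. So $K'$ is admissible and smaller than $K$, a contradiction.
\end{proof}

\section{Straight links}\label{sec_straight}

\begin{definition}[Straight links {\cite[Definition 4.1]{Lev}}]
The complex $X$ has \emph{straight links} if, for each vertex $v$ and each $k\in M(v)$, there is $m\in M(v)$ with $\hat m\cap\hat k=\emptyset$.
\end{definition}

Under this hypothesis we may take $D=1$ in Definition \ref{def_bounded}, with no group action. As in \cite[Lemma 4.4]{Lev}, the reason is that a path can be continued straight ahead without leaving a cage.

\begin{lemma}\label{lem_straight}
If $X$ has straight links and $K$ is a cage, then $P_K$ is either a single vertex or infinite.
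\end{lemma}
\begin{proof}
Let $K$ be a cage at $v$ and let $x\in P_K\setminus\{v\}$. It suffices to find a vertex of $P_K$ farther from $v$ than $x$ is. The first edge of a geodesic from $x$ to $v$ gives $s\in M(x)$ with $v\in s^*$. By straight links and (F3), some $m\in M(x)$ satisfies $s^*\subsetneq m$. Then $m$ contains $v$ but is not minimal with this property, so $m\notin K$. Thus $x^m\in P_K$ by \eqref{eq_step}, and $d(v,x^m)=d(v,x)+1$.
\end{proof}

\section{Tight cages}\label{sec_tight}

\begin{definition}[Tight cage {\cite[Definition 5.1]{Lev}}]
Let $\cS$ and $\cT$ be finite sets of halfspaces, with $\cS$ possibly empty. The pair $(\cS,\cT)$ is a \emph{tight cage} if the following hold.
\begin{itemize}
\item[(T1)] $\cT$ has at least two elements.
\item[(T2)] Each hyperplane of $\hat\cS$ intersects each hyperplane of $\hat\cS\cup\hat\cT$.
\item[(T3)] The \emph{core} $Y=P_{\cS}\cap\bigcap_{t\in\cT}\C(t)$ is unbounded.
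\item[(T4)] If an edge has an endpoint in $Y$, then its dual hyperplane belongs to $\hat\cS\cup\hat\cT$ or intersects each hyperplane of $\hat\cT$.
\end{itemize}
\end{definition}

One direction follows quickly from the definition; compare \cite[Proposition 5.2]{Lev}.

\begin{proposition}\label{prop_tight_obstructs}
If $(\cS,\cT)$ is a tight cage in $X$, then its core is $P_{\cS\cup\cT}$, and $\partial X\neq B(X)$.
\end{proposition}
\begin{proof}
Put $K=\cS\cup\cT$. The core $Y$ is a non-empty subset of the connected set $P_K$. Suppose $y\in Y$ has a neighbor $y^m\in P_K$. Then $\hat m\notin\hat K$, so $\hat m$ crosses each hyperplane of $\hat\cT$ by (T4), and $y^m\in Y$ by (F3). Hence $Y=P_K$.

By (T3) and (F4), the open set $\U_K$ meets $\partial X$. Fix $t\in\cT$. A non-terminating ultrafilter in $\U_K$ would contain some $h\subsetneq t$. By (F4), $h$ would meet $P_K\subset\C(t)$, contrary to (F2). So $\U_K$ is disjoint from $B(X)$.
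\end{proof}

For the other direction, we move away from as many walls of the cage in Lemma \ref{lem_baire} as possible. The walls that remain adjacent form $\cT$.

\begin{proposition}\label{prop_tight_exists}
If $X$ has straight links and $\partial X\neq B(X)$, then $X$ contains a tight cage.
\end{proposition}
\begin{proof}
Take $K$ and $t_0$ from Lemma \ref{lem_baire}, with $K$ a cage at $v$. Choose $x\in P_K\setminus\{v\}$ with $|K\cap M(x)|$ as small as possible, and put
\[
\cT=K\cap M(x),\qquad \cS=\{s\in M(x)\mid v\notin s\},\qquad Y=P_{\cS\cup\cT}.
\]
Then $\cS\cup\cT$ is a cage at $x$. Since $x\neq v$, the set $\cS$ is non-empty and $v\notin Y$.

We first check that $Y$ is the core of $(\cS,\cT)$. By (F2), each $k\in K\setminus\cT$ properly contains some $s\in M(x)$. As $k\in M(v)$, this $s$ misses $v$. Thus
\begin{equation}\label{eq_inside}
\text{for each } k\in K\setminus\cT \text{ there is } s\in\cS \text{ with } Y\subset s\subsetneq k. \tag{$**$}
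\end{equation}
So each $y\in Y$ lies in $P_K\setminus\{v\}$ and satisfies $K\cap M(y)\subset\cT$. By the choice of $x$, this inclusion is an equality. Hence $Y\subset\C(t)$ for all $t\in\cT$, which shows that $Y$ is the core. We now verify the four conditions.

(T2). Let $s\in\cS$ and $k\in\cS\cup\cT$ be distinct. If $\hat s$ and $\hat k$ do not cross, then $v\in s^*\subsetneq k$ by (F3). This is impossible for $k\in\cS$, since then $v\notin k$. It is also impossible for $k\in\cT\subset M(v)$, by (F2).

(T3). Fix $s\in\cS$ and use straight links to choose $m\in M(x)$ with $\hat m\cap\hat s=\emptyset$. By (T2) we have $m\notin\cS\cup\cT$, so $Y$ contains $x^m$ as well as $x$. By Lemma \ref{lem_straight}, $Y$ is infinite, and hence unbounded.

(T4). An edge with an endpoint in $Y$, whose hyperplane is not in $\hat\cS\cup\hat\cT$, has both endpoints in $Y$ by \eqref{eq_step}. For each $t\in\cT$ both endpoints then lie in $\C(t)$, so the hyperplane crosses $\hat t$ by (F3).

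(T1). If $t_0\notin\cT$, then \eqref{eq_inside} gives $s\subsetneq t_0$ such that $s\cap P_K$ contains the infinite set $Y$. This contradicts the choice of $t_0$, so $t_0\in\cT$. Choose $m\in M(x)$ with $\hat m\cap\hat t_0=\emptyset$. By (T4) and (T2), $\hat m$ is a second element of $\hat\cT$.
\end{proof}

\section{Characterizing when $\partial X=B(X)$}\label{sec_char}

\begin{theorem}\label{thm_main}
Let $X$ be an essential, locally finite CAT(0) cube complex which is cocompact or has straight links. Then these conditions are equivalent:
\begin{enumerate}
\item $\partial X=B(X)$.
\item $X$ has caged hyperplanes.
\item Each open subset of $\U$ that meets $\partial X$ contains a hyperplane.
\end{enumerate}
When $X$ has straight links, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item There is no tight cage in $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem_cocompact} or Lemma \ref{lem_straight}, $X$ has uniformly bounded finite cages. So (1) implies (3) by Proposition \ref{prop_open}. Applying (3) to the open sets $\U_K$ gives (2), and (2) implies (1) by Proposition \ref{prop_caged}. When $X$ has straight links, (1) and (4) are equivalent by Propositions \ref{prop_tight_obstructs} and \ref{prop_tight_exists}.
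\end{proof}

For cocompact complexes, the following consequence is \cite[Corollary 7.3]{Lev}, which is the criterion applied there to right-angled Artin and Coxeter groups. The deduction is that of \cite[Proposition 5.3]{Lev}.

\begin{corollary}
Let $X$ be a locally finite CAT(0) cube complex with straight links and with $\partial X\neq B(X)$. Then there is an unbounded convex set of vertices whose links in $X$ are all joins.
\end{corollary}
\begin{proof}
By Propositions \ref{prop_tight_exists} and \ref{prop_tight_obstructs}, there is a tight cage $(\cS,\cT)$ with unbounded convex core $Y=P_{\cS\cup\cT}$. Each $y\in Y$ has a neighbor in $Y$, so $\cT$ is a non-empty proper subset of $M(y)$. By (T2) and (T4), $\hat m$ crosses $\hat t$ whenever $m\in M(y)\setminus\cT$ and $t\in\cT$. By (F3), this partition of $M(y)$ is a join decomposition of the link of $y$.
\end{proof}

\begin{thebibliography}{Hag}

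\bibitem[BF]{BF}
J.~Beyrer and E.~Fioravanti, \emph{Cross ratios on CAT(0) cube complexes and marked length-spectrum rigidity}, arXiv:1903.02447.

\bibitem[CS]{CS}
P.-E.~Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem[Hag]{Hag}
M.~Hagen, \emph{Large facing tuples and a strengthened sector lemma}, arXiv:2005.09536.

\bibitem[HS]{HS}
M.~Hagen and T.~Susse, \emph{On hierarchical hyperbolicity of cubical groups}, Israel J. Math. \textbf{236} (2020), 45--89.

\bibitem[Lev]{Lev}
I.~Levcovitz, \emph{Comparing the Roller and B(X) boundaries of CAT(0) cube complexes}, arXiv:1904.05345.

\bibitem[NS]{NS}
A.~Nevo and M.~Sageev, \emph{The Poisson boundary of CAT(0) cube complex groups}, Groups Geom. Dyn. \textbf{7} (2013), 653--695.

\bibitem[Rol]{Rol}
M.~Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Universit\"at Regensburg, 1998.

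\bibitem[Sag]{Sag}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\end{thebibliography}

\end{document}
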